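# The asymptotically sharp Markov inequality in $L^p$ on smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotically best constant in Markov's inequality on every bounded $C^2$ domain in $\mathbb R^d$. The result covers all $0<p\le\infty$, weights of Gegenbauer–Jacobi type, and differential operators of any order. The constant is a universal one-dimensional number times a boundary growth rate of the Siciak extremal function. On a $C^2$ convex body of minimal width $W$, in any dimension, the best constant in $\|\nabla P\|_2\le C_n\|P\|_2$ satisfies $C_n\sim 2n^2/(\pi W)$. The case $d=1$ answers a problem of Kalmykov, Nagy and Totik. We also find the asymptotics of the $L^2$ Gegenbauer constant uniformly in its parameter.

## 1. Introduction

Let $\mathcal P_n$ be the space of complex polynomials of total degree at most $n$. Let $j_\mu$ be the first positive zero of the Bessel function $J_\mu$.

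### Previously known results

**One interval.** Hille, Szegő and Tamarkin [10] showed that the $L^p$ Markov constant of $[-1,1]$ has order $n^2$. For $p=2$ it is asymptotic to $n^2/\pi$ [10, 16]. For the weight $(1-x^2)^{\lambda-1/2}$ with fixed $\lambda>-1/2$, the $L^2$ constant $c_n(\lambda)$ satisfies [3, 5]
$$c_n(\lambda)\sim \frac{n^2}{2j_{(2\lambda-3)/4}}. \tag{1.1}$$
Nikolov and Shadrin [13] sought estimates valid for all $n$ and $\lambda$, and determined $c_n(\lambda)$ up to a bounded factor. Aleksov and Nikolov [1] refined their bounds.

**Several intervals.** Totik found the asymptotically sharp constant for $p=\infty$ [17] (see [19] for higher derivatives), and for $p=2$ with generalized Jacobi weights [18]. After presenting the latter result, Kalmykov, Nagy and Totik [11] pose the problem: *"Find the precise form of these inequalities in other $L^p$, $1\le p<\infty$, norms."*

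**Several variables.** The sharp constant is known in the uniform norm on centrally symmetric convex bodies [15]. In $L^p$, the results on convex and Lipschitz domains identify the order $n^2$; see [6] and its references. Asymptotic constants have been found on special domains when the left side is a point value or a uniform norm [7, 8]. To my knowledge, no asymptotically sharp $L^p\to L^p$ Markov inequality was known on general smooth domains with $d\ge2$, even for $p=2$.

### New results

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded open set with $C^2$ boundary. It need not be convex or connected. Put $K=\overline\Omega$ and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\nu$ be the inner unit normal. For $d=1$, $K$ is a finite union of disjoint closed intervals.

Let $\alpha:\partial\Omega\to(-1,\infty)$ be locally constant. Let $w$ be positive and continuous in $\Omega$, and suppose that $w/\delta^{\alpha}$ extends continuously and positively to each boundary component. Write $\|\cdot\|$ for the (quasi)norm of $L^p(\Omega,w\,dx)$ and $\|\cdot\|_K$ for the uniform norm. When $p=\infty$, all weights are omitted.

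Let $L=\sum_{|\beta|\le k}a_\beta(x)\partial^\beta$, $k\ge1$, have coefficients that are continuous on $K$. They may take values in a finite-dimensional normed space, so $L=\nabla$ is allowed. Put
$$M_n(L)=\sup_{0\ne P\in\mathcal P_n}\frac{\|LP\|}{\|P\|},\qquad \ell(\xi)=\Big|\sum_{|\beta|=k}a_\beta(\xi)\nu(\xi)^\beta\Big|\quad(\xi\in\partial\Omega).$$

The geometry enters through the Siciak extremal function
$$V(z)=\sup\{n^{-1}\log|P(z)|:\ n\ge1,\ P\in\mathcal P_n,\ \|P\|_K\le1\},\qquad z\in\mathbb C^d.$$
We show that
$$\omega(\xi)=\lim_{t\downarrow0}\frac{V(\xi-t\nu(\xi))}{\sqrt t}$$
exists at every boundary point and is upper semicontinuous.

The universal factor is defined as follows. Let $\mathcal S_\sigma$ consist of the functions $f(t)=\int b(u)\cos(u\sqrt t)\,du$ with $b\in C_c^\infty(-\sigma,\sigma)$ even, and set
$$\kappa_k(p,\alpha)=\sup_{0\neq f\in\mathcal S_1}\frac{\|f^{(k)}\|_{L^p((0,\infty),\,t^\alpha dt)}}{\|f\|_{L^p((0,\infty),\,t^\alpha dt)}}.$$
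By scaling, the same supremum over $\mathcal S_\sigma$ equals $\kappa_k(p,\alpha)\sigma^{2k}$.

**Theorem 1.** *For every $0<p\le\infty$, the numbers $\kappa_k(p,\alpha)$ are finite, and*
$$\boxed{\ \lim_{n\to\infty}\frac{M_n(L)}{n^{2k}}=\max_{\xi\in\partial\Omega}\ \kappa_k(p,\alpha(\xi))\,\ell(\xi)\,\omega(\xi)^{2k}.\ }$$
*Moreover,*
$$\kappa_1(2,\alpha)=\frac1{4j_{(\alpha-1)/2}},\qquad \kappa_k(\infty,\alpha)=\frac{k!}{(2k)!}. \tag{1.2}$$

**Corollary 2.** *Let $K$ be a convex body with $C^2$ boundary, and let $\alpha$ be constant. Let $W(\nu)$ be the width of $K$ in direction $\nu$, and $W$ its minimal width. Then $\omega(\xi)^2=4/W(\nu(\xi))$, so*
$$M_n(\nabla)\sim \frac{4\kappa_1(p,\alpha)}{W}\,n^2 .$$
*For $p=2$ this is $n^2/(Wj_{(\alpha-1)/2})$. For $p=2$ and $w\equiv1$ it is $2n^2/(\pi W)$.*

The lower bound here is not a consequence of testing on functions of one coordinate. On the unit ball with $w\equiv 1$, those give only $c_n(d/2)$, which is asymptotically smaller than $n^2/\pi$ when $d\ge2$.

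**Corollary 3.** *Let $K=\bigcup_{i=1}^m[a_{2i-1},a_{2i}]$ with $a_1<\dots<a_{2m}$. Let $w=h\prod|x-a_i|^{\alpha_i}$, where $\alpha_i>-1$ and $h$ is positive and continuous on $K$. Suppose the equilibrium density of $K$ behaves like $\gamma_i|x-a_i|^{-1/2}$ at $a_i$. Then, for all $0<p\le\infty$ and $k\geq 1$,*
$$\lim_{n\to\infty} n^{-2k}M_n(d^k/dx^k)=\max_i\ \kappa_k(p,\alpha_i)\,(2\pi\gamma_i)^{2k}.$$

This gives the form asked for in [11]. For $p\ne2,\infty$, the universal factor is identified by the extremal problem above; I do not have a closed formula for it.

The last result closes, as $n\to\infty$, the gap between the two-sided bounds of [1, 13].

**Theorem 4.** *As $n\to\infty$, uniformly in $\lambda\in(-1/2,\infty)$,*
$$c_n(\lambda)=(1+o(1))\,\frac{(n+\lambda)\sqrt{n(n+2\lambda)}}{2j_{(2\lambda-3)/4}}.$$

### Method

For the upper bound in Theorem 1, we approximate a polynomial on each short transversal segment by an element of some $\mathcal S_\sigma$. For the lower bound, we construct one scaling limit of polynomials with nearly maximal growth. Differential operators applied to this single limit then generate all the test functions we need.

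Several tools are borrowed. Rescaling to entire functions follows Levin–Lubinsky and Ganzburg (see [7, 8]). Localization by rapidly decreasing polynomials is familiar from Totik's work. Our use of the Ohsawa–Takegoshi theorem at a point follows Demailly's approximation of plurisubharmonic functions.

Constants $C,c>0$ may change from line to line. Error terms are added using
$$\|f+g\|\le(1+\varepsilon)\|f\|+C_{\varepsilon,p}\|g\|,$$
which holds for all $0<p\le\infty$. The dot product on $\mathbb C^d$ is bilinear.

## 2. The extremal function near the boundary

By definition,
$$|P(z)|\le\|P\|_K\,e^{nV(z)}\qquad(P\in\mathcal P_n). \tag{2.1}$$
Since $\partial\Omega$ is $C^2$, there is $\rho>0$ such that each $x\in K$ lies in a closed ball $\overline B(c_x,\rho)\subset K$ chosen as follows. If $\delta(x)\ge\rho$, then $c_x=x$. Otherwise $c_x=\xi+\rho\nu(\xi)$, where $\xi$ is the boundary point nearest to $x$.

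**Lemma 2.1.** *For $x\in K$ and $z,z'\in\mathbb C^d$,*
$$V(x+z)\le C\big(|z|+|(x-c_x)\cdot z|^{1/2}\big), \tag{2.2}$$
$$V(z)\le C+\log(1+|z|),\qquad |V(z)-V(z')|\le C|z-z'|^{1/2}. \tag{2.3}$$
*In particular, $V$ is continuous and plurisubharmonic. Also,*
$$\|P\|_K\le Cn^C\|P\|\qquad(P\in\mathcal P_n,\ n\ge1). \tag{2.4}$$

*Proof.* By Lundin's formula [12, §5.4], the extremal function of the real unit ball is $\frac12\operatorname{arccosh}(|z|^2+|z\cdot z-1|)$. At $x+z$, with $x$ in that ball, this is at most
$$\tfrac12\operatorname{arccosh}(1+4|x\cdot z|+2|z|^2).$$
Extremal functions decrease as the set grows, and $\operatorname{arccosh}(1+u)\le\sqrt{2u}$. This gives (2.2), the logarithmic bound, and $V(z)\le C\operatorname{dist}(z,K)^{1/2}$.

Consequently $\|P(\cdot+h)\|_K\le e^{Cn|h|^{1/2}}\|P\|_K$. Applying (2.1) to $P(\cdot+h)$ gives the Hölder bound. (This translation argument is due to Błocki.)

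By (2.1) and Cauchy's estimate, $|\nabla P|\le Cn^2\|P\|_K$ within distance $n^{-2}$ of $K$. Thus $|P|\ge\frac12\|P\|_K$ on a ball of radius $cn^{-2}$ in $\Omega$. That ball has $w$-measure at least $cn^{-C}$, which proves (2.4). ∎

**Lemma 2.2.** *Let $X$ be a continuous vector field on $\partial\Omega$ with $X\cdot\nu>0$. Then*
$$\omega_X(\xi)=\lim_{t\downarrow0}t^{-1/2}\,V(\xi-tX(\xi))$$
*exists and is upper semicontinuous. It satisfies $\omega_X^2\le C\,X\cdot\nu$, with $C$ independent of $X$. If $\sigma>\omega_X$ is continuous on $\partial\Omega$, then for all sufficiently small $r>0$,*
$$V(\xi+s^2X(\xi))\le\sigma(\xi)|\operatorname{Im}s|\qquad(\xi\in\partial\Omega,\ s\in\mathbb C,\ |s|\le2r). \tag{2.5}$$

*Proof.* The function $v_\xi(s)=V(\xi+s^2X(\xi))$ is continuous, subharmonic, nonnegative and even. It vanishes on an interval $[-r_0,r_0]$ independent of $\xi$. For $0<r\le r_0$ put
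$$m_\xi(r)=\frac2{\pi r}\int_0^\pi v_\xi(re^{i\theta})\sin\theta\,d\theta .$$
In the upper half-disc of radius $r$, $v_\xi$ is bounded by the harmonic function with the same boundary values:
$$v_\xi(s)\le\sum_{j\ge1} b_j\operatorname{Im}\big((s/r)^j\big),\qquad b_j=\frac2\pi\int_0^\pi v_\xi(re^{i\theta})\sin j\theta\,d\theta.$$
Using $|\sin j\theta|\le j\sin\theta$ twice, and then evenness, we obtain
$$v_\xi(s)\le m_\xi(r)\,|\operatorname{Im}s|\sum_{j\ge1}j^2(|s|/r)^{j-1}\qquad(|s|<r). \tag{2.6}$$
Hence $\limsup_{r'\to0}m_\xi(r')\le m_\xi(r)$. So $m_\xi(r)$ tends to $m_\xi:=\inf_r m_\xi(r)$ as $r\to0$. As an infimum of continuous functions of $\xi$, this limit is upper semicontinuous.

By (2.3), the functions $\theta\mapsto v_\xi(re^{i\theta})/r$ on $[0,\pi]$ are bounded and equicontinuous. By (2.6), any uniform limit of them as $r\to0$ is at most $m_\xi\sin\theta$. It also has the same integral against $\sin\theta$ as $m_\xi\sin\theta$, so the two are equal. Taking $\theta=\pi/2$ shows that $\omega_X(\xi)$ exists and equals $m_\xi$.

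The bound on $\omega_X^2$ follows from (2.2). For each $\xi_0$, choose $r$ with $m_{\xi_0}(r)<\sigma(\xi_0)$. Then (2.6) gives (2.5) for $\xi$ near $\xi_0$ and small $s$. Compactness of $\partial\Omega$ finishes the proof. ∎

## 3. Two lemmas in one variable

In this section $\alpha>-1$ is a number, $\kappa=\kappa_k(p,\alpha)$, and $\|\cdot\|_I$ is the norm of $L^p(I,t^\alpha dt)$.

**Lemma 3.1.** $\kappa<\infty$.

*Proof.* Let $f\in\mathcal S_1$ and $g(z)=f(z^2)$. Fix a large integer $N$. For $s\in\mathbb R$ put
$$h(z)=g(z)\Big(\frac{\sin(z-s)}{z-s}\Big)^N,\qquad A=\max_{\mathbb R}|h|.$$
The function $h$ has exponential type at most $N+1$. Therefore $|h(z)|\le Ae^{(N+1)|\operatorname{Im}z|}$, and $|g(z)|\le CA$ for $|z-s|\le1$. Every $t$ with $|t-s^2|\le1$ is the square of such a $z$. Cauchy's estimate gives $|f^{(k)}(s^2)|\le CA$, which settles $p=\infty$.

By Bernstein's inequality, $|h|\ge A/2$ on an interval of length $1/(N+1)$. At least half of this interval lies in $\{|u|\ge c\}$, where $c=1/(4N+4)$. So for $p<\infty$,
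$$|f^{(k)}(s^2)|^p\le C\int_{|u|\ge c}|g(u)|^p(1+|s-u|)^{-Np}\,du .$$
Integrate against $|s|^{2\alpha+1}ds$. For large $N$ and $|u|\ge c$ we have $\int|s|^{2\alpha+1}(1+|s-u|)^{-Np}ds\le C|u|^{2\alpha+1}$, and the lemma follows. ∎

**Lemma 3.2.** *Fix $r,\varepsilon,N,\sigma_1>0$. Let $n\geq1$ and $0\le\sigma\le\sigma_1$. Suppose $f$ is entire and $|f(s^2)|\le Ae^{n\sigma|\operatorname{Im}s|}$ for $|s|\le2r$. Then*
$$\|f^{(k)}\|_{(0,r^2/4)}\le(1+\varepsilon)\,\kappa\,\big(n(\sigma+\varepsilon)\big)^{2k}\|f\|_{(0,r^2)}+CAn^{-N},$$
*where $C$ is independent of $f,A,n,\sigma$.*

*Proof.* Assume $A=1$ and put $g(s)=f(s^2)$. Take an even $\chi\in C_c^\infty(-r,r)$ with $0\le\chi\le1$ and $\chi=1$ on $[-r/2,r/2]$. For any integer $M$, the almost analytic extension
$$\tilde\chi(x+iy)=\sum_{j=0}^{M}\chi^{(j)}(x)\frac{(iy)^j}{j!}$$
satisfies $|\bar\partial\tilde\chi|\le C|y|^M$. For $\eta>n\sigma$, apply Stokes' formula to $\tilde\chi(s)g(s)e^{-i\eta s}$ on the rectangle $[-r,r]\times[-r,0]$. It gives
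$$|\widehat{\chi g}(\eta)|\le C\int_0^r y^Me^{-(\eta-n\sigma)y}\,dy+Ce^{-(\eta-n\sigma)r}\le C_M(\eta-n\sigma)^{-M-1}. \tag{3.1}$$
Replacing $\chi(s)$ by $s^j\chi(s)$ gives the same bound for each derivative of the even function $\widehat{\chi g}$.

Fix a smooth function $\vartheta$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Write $\chi g=g_1+g_2$, where
$$\hat g_1(\eta)=\vartheta\Big(\frac{|\eta|-n\sigma}{\varepsilon n}\Big)\widehat{\chi g}(\eta),$$
and put $f_i(t)=g_i(\sqrt t)$. Then $f_1\in\mathcal S_{n(\sigma+\varepsilon)}$.

By (3.1), every Schwartz seminorm of $g_2$ is $O(n^{-M})$ for every $M$. Differentiation in $t$ corresponds to $g\mapsto g'(s)/(2s)$, which is continuous on even Schwartz functions. Hence $\|f_2\|_{(0,\infty)}$ and $\|f_2^{(k)}\|_{(0,\infty)}$ are $O(n^{-M})$ for every $M$.

Now apply the definition of $\kappa$ to $f_1=\chi(\sqrt t)f-f_2$. ∎

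## 4. The upper bound

For an operator of order at most $k$, write $\overline M_k(L)=\limsup_n n^{-2k}M_n(L)$. For a vector field $X$, write
$$\partial_X^kP(x)=\frac{d^k}{dt^k}P(x+tX(x))\Big|_{t=0}.$$

**Step 1: the interior is negligible.** A polynomial $f$ of degree at most $n$ in one variable satisfies
$$\|f'\|_{L^p[-1/2,1/2]}\le C_p\,n\|f\|_{L^p[-1,1]}.$$
To see this, apply the trigonometric Bernstein inequality, valid for all $p>0$ [4], to $f(\cos\theta)\sin^m\theta$ with a fixed integer $m\ge1/p$. By Fubini's theorem and iteration, the norm of $\partial^\beta P$ over any fixed compact subset of $\Omega$ is $O(n^{|\beta|})\|P\|$.

**Step 2: transversal derivatives.** Let $X$ be a $C^1$ field on $\partial\Omega$ with $X\cdot\nu>0$, and let $a\ge0$ be continuous on $\partial\Omega$. For small $t\geq0$, the map $(\xi,t)\mapsto\xi+tX(\xi)$ gives $C^1$ coordinates on a neighbourhood of $\partial\Omega$ in $K$. Extend $a$ and $X$ continuously to $K$ so that they are independent of $t$ near the boundary. We claim that
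$$\overline M_k(a\,\partial_X^k)\le\max_{\partial\Omega}\ a\,\kappa_k(p,\alpha)\,\omega_X^{2k}. \tag{4.1}$$

In these coordinates $w\,dx=H(\xi,t)\,t^{\alpha(\xi)}dt\,dS(\xi)$, with $H$ positive and continuous up to $t=0$. Fix $\varepsilon>0$ and a continuous $\sigma>\omega_X$. Take $r$ so small that (2.5) holds and $|H(\xi,t)/H(\xi,0)-1|<\varepsilon$ for $0\le t\le r^2$.

By (2.1), Lemma 3.2 applies to $f_\xi(t)=P(\xi+tX(\xi))$ with $A=\|P\|_K$ and $\sigma=\sigma(\xi)$. Multiply its conclusion by $a(\xi)$ and take the $L^p(H(\xi,0)\,dS)$ norm in $\xi$. The error term is negligible by (2.4). The part of $\Omega$ outside the collar $\{t<r^2/4\}$ is negligible by Step 1.

Letting $\varepsilon\to0$ gives (4.1) with $\sigma$ in place of $\omega_X$. Finally, $\omega_X$ is a decreasing limit of such functions $\sigma$, and the corresponding maxima converge by compactness. This proves (4.1).

**Step 3: only the leading boundary coefficients matter.** Apply (4.1) with $k=1$ and $a=1$ to the fields $\nu$ and $2\nu+e_j$, where $e_1,\dots,e_d$ is the standard basis. Their extensions span $\mathbb R^d$ near the boundary. Together with Step 1, this gives $\|\nabla P\|\le Cn^2\|P\|$. Hence
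$$\|\partial^\beta P\|\le C_\beta n^{2|\beta|}\|P\|. \tag{4.2}$$
Suppose the coefficients of order $k$ of an operator vanish on $\partial\Omega$. They are then arbitrarily small outside a suitable compact subset of $\Omega$. By (4.2) and Step 1, the operator has $\overline M_k=0$. Thus $\overline M_k(L)$ depends only on the boundary values of the coefficients of order $k$.

**Step 4: tangential derivatives are negligible.** Let $\tau$ be a $C^1$ tangent field, extended continuously to $K$. On the boundary,
$$\partial_\tau=\partial_{\tau+\varepsilon\nu}-\varepsilon\partial_\nu .$$
By (4.1) and the bound $\omega_X^2\le C\,X\cdot\nu$, we get $\overline M_1(\partial_\tau)\le C\varepsilon$ for every $\varepsilon>0$. Hence $\overline M_1(\partial_\tau)=0$.

Put $\tau_j=e_j-\nu_j\nu$, so that $\partial_j=\nu_j\partial_\nu+\partial_{\tau_j}$ on $\partial\Omega$. There the principal part of $L$ equals
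$$\Big(\sum_{|\beta|=k}a_\beta\nu^\beta\Big)\partial_\nu^k$$
plus a sum of terms $b(x)\partial_{\tau_j}\partial^\gamma$, with $b$ continuous and $|\gamma|=k-1$. These extra terms have $\overline M_k=0$, by (4.2) and the previous paragraph. Now (4.1) with $X=\nu$ and $a=\ell$ gives the upper bound in Theorem 1. ∎

## 5. The lower bound

Let $\Lambda=\liminf_n n^{-2k}M_n(L)$, which is finite by Section 4. Throughout this section, $n$ runs through a sequence along which this lower limit is attained.

Fix $\xi\in\partial\Omega$, and write $\omega,\ell,\alpha$ for their values at $\xi$. We may assume $\omega>0$. It suffices to prove
$$\ell\,\kappa_k(p,\alpha)\,\sigma^{2k}\le\Lambda\qquad\text{for every }0<\sigma<\omega. \tag{5.1}$$
Fix such a $\sigma$, and fix $\theta\in(0,1)$ with $\theta\omega>\sigma$.

### 5.1 Scaling

After a rigid motion, $\xi=0$ and $\nu(0)=e_d$. Near $0$,
$$\Omega=\{x_d>\varphi(x')\},\qquad \varphi(x')=q(x')+o(|x'|^2),$$
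where $q$ is a quadratic form. (If $d=1$, the tangential variables are absent.) For $\zeta=(y,t)\in\mathbb C^{d-1}\times\mathbb C$ define
$$\Phi_n(y,t)=\Big(\frac yn,\ \frac{t+q(y)}{n^2}\Big),\qquad K_n=\Phi_n^{-1}(K),\qquad V_n=nV\circ\Phi_n .$$
The map $\Phi_n$ is a polynomial automorphism with Jacobian $n^{-d-1}$. Each compact subset of $\mathbb H=\mathbb R^{d-1}\times(0,\infty)$ lies in $K_n$ for large $n$.

We need two bounds, both uniform in $n$:
$$V_n(y,t)\le C(|y|+|t|^{1/2})\quad\text{on }\mathbb C^d, \tag{5.2}$$
$$V_n(\zeta+h)\le C\quad\text{for }\zeta\in K_n,\ h\in\mathbb C^d,\ |h|\le(1+|\zeta|)^{-1}. \tag{5.3}$$

By (2.2) at $x=0$ and (2.3), we have $V(z',z_d)\le C(|z'|+|z_d|^{1/2})$. This gives (5.2).

For (5.3), put $x=\Phi_n(\zeta)$ and $z=\Phi_n(\zeta+h)-x$. Since $K$ is bounded,
$$|x|\le C(1+|\zeta|)/n,\qquad |z'|\le|h|/n,\qquad |z_d|\le C/n^2.$$
The normal is Lipschitz and $\nu(0)=e_d$, so $|(x-c_x)'|\le C|x|$. Hence $|(x-c_x)\cdot z|\le C/n^2$, and (2.2) gives (5.3).

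### 5.2 One scaling limit of large growth

We use the following form of the Ohsawa–Takegoshi theorem. It is obtained by applying [14, Theorem 1] once in each variable.

> For every continuous plurisubharmonic $u$ on $\mathbb C^d$ and every $\zeta_0$, there is an entire $f$ with $f(\zeta_0)=e^{u(\zeta_0)}$ and
> $$\int_{\mathbb C^d}|f|^2e^{-2u}(1+|\zeta-\zeta_0|^2)^{-2d}\le C_d,$$
> where $C_d$ depends only on $d$.

Apply this with $u=\theta V_n$ and $\zeta_0=(0,-R^2)$, where $R\ge1$, and call the resulting function $f_n$. The submean inequality on unit balls and (5.2) give
$$|f_n(\zeta)|\le C(R^2+|\zeta|)^{2d}e^{C(|y|+|t|^{1/2})}\qquad(\zeta\in\mathbb C^d). \tag{5.4}$$
Using instead the balls in (5.3), together with Cauchy's estimates, we get
$$|\partial^\beta f_n(\zeta)|\le C_\beta(R^2+|\zeta|)^{3d+|\beta|}\qquad(\zeta\in K_n). \tag{5.5}$$
These constants are independent of both $n$ and $R$. With $C_0$ the constant for $\beta=0$, fix $R$ so large that
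$$e^{\theta\omega R}>C_0(2R)^{6d}e^{\sigma R}. \tag{5.6}$$

Let $x=\Phi_n(\zeta)$. For fixed $n$ we have $|\zeta|=O((1+|x|)^2)$, and $|\Phi_n|=O(1+|x|)$ on the unit ball about $\zeta$. The submean inequality and the logarithmic bound in (2.3) therefore give
$$|f_n\circ\Phi_n^{-1}(x)|=O\big((1+|x|)^{\theta n+4d}\big).$$
Thus $f_n\circ\Phi_n^{-1}$ is a polynomial of degree at most $\theta n+4d$.

By (5.4), we may pass to a subsequence, fixed from now on, along which $f_n\to F_0$ locally uniformly. By the definition of $\omega$,
$$F_0(0,-R^2)=e^{\theta\omega R}. \tag{5.7}$$

### 5.3 The space of scaling limits

Let $\mathcal E$ be the set of entire functions $F$ for which there are $\theta'<1$ and polynomials $P_n$ such that:

- $\deg P_n\le\theta'n$ for large $n$;
- $P_n\circ\Phi_n\to F$ locally uniformly on $\mathbb C^d$;
- for each $\beta$ there is $C$, independent of $n$, with $|\partial^\beta(P_n\circ\Phi_n)|\le C(1+|\zeta|)^C$ on $K_n$.

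This is a vector space containing $F_0$. It is invariant under multiplication by polynomials in $(y,t)$, since that raises $\deg P_n$ by a bounded amount. It is also invariant under differentiation, because in the original variables
$$\partial_t=n^{-2}\partial_{x_d},\qquad \partial_{y_j}=n^{-1}\big(\partial_{x_j}+(\partial_jq)(x')\,\partial_{x_d}\big), \tag{5.8}$$
and these operators do not raise degrees.

Next we construct localizing factors. On $K$ we have $x_d\ge-C|x|^2$. So for suitable $A,c>0$, the polynomial $\psi(x)=c(x_d+A\,x\cdot x)$ satisfies
$$c(|x_d|+|x|^2)\le\psi(x)\le1\qquad(x\in K).$$
In particular, $|\zeta|\le C(1+n^2\psi(x))$ when $x=\Phi_n(\zeta)\in K$. The polynomials $n^2\psi\circ\Phi_n$ have bounded degree and converge to
$$\psi_\infty(y,t)=c\,(t+q(y)+A\,y\cdot y).$$
On $\mathbb H$ we have $\psi_\infty\ge c(t+|y|^2)$.

The function
$$S_m(u)=\frac{\sin((2m+1)\arcsin\sqrt u)}{(2m+1)\sqrt u}$$
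is a polynomial of degree $m$, bounded by $1$ in modulus on $[0,1]$. For an integer $N\geq1$ and $\varepsilon>0$, set $Q_n=S_{\lfloor\varepsilon n\rfloor}(\psi)^N$. Then $\deg Q_n\le2N\varepsilon n$ and
$$|Q_n|\le C_{N,\varepsilon}(1+n^2\psi)^{-N/2}\quad\text{on }K. \tag{5.9}$$
Moreover, locally uniformly on $\mathbb C^d$,
$$Q_n\circ\Phi_n\to Q_{N,\varepsilon}:=\Big(\frac{\sin(2\varepsilon\sqrt{\psi_\infty})}{2\varepsilon\sqrt{\psi_\infty}}\Big)^N .$$

The classical Markov inequality gives $|S_m^{(j)}|\le(2m^2)^j$ on $[0,1]$. So all derivatives of $Q_n\circ\Phi_n$ are polynomially bounded on $K_n$, uniformly in $n$. Hence, given $F\in\mathcal E$ and $N$,
$$FQ_{N,\varepsilon}\in\mathcal E\quad\text{for all small }\varepsilon>0. \tag{5.10}$$

Write $\|\cdot\|_{\mathbb H}$ for the norm of $L^p(\mathbb H,t^\alpha dy\,dt)$.

**Lemma 5.1.** *If $F\in\mathcal E$ and $\|F\|_{\mathbb H}<\infty$, then*
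$$\ell\,\|\partial_t^kF\|_{\mathbb H}\le\Lambda\|F\|_{\mathbb H}. \tag{5.11}$$

*Proof.* Let $P_n$ be polynomials for $F$ as in the definition of $\mathcal E$, and put $R_n=P_nQ_n$. By (5.9),
$$|R_n|\le C_{N,\varepsilon}(1+n^2\psi)^{C-N/2}\quad\text{on }K, \tag{5.12}$$
where the $C$ in the exponent does not depend on $N$ or $\varepsilon$. Choose $N$ large. Then choose $\varepsilon$ so small that $R_n\in\mathcal P_n$ for large $n$. Put $\tilde F=FQ_{N,\varepsilon}$.

Suppose $p<\infty$, and let $h_0=\lim_{x\to0}w(x)/\delta(x)^\alpha$. In a small fixed neighbourhood of $0$, substitute
$$x=\big(y/n,\ \varphi(y/n)+t/n^2\big),\qquad t>0.$$
For fixed $(y,t)$ we have $\Phi_n^{-1}(x)\to(y,t)$ and $n^{2\alpha}w(x)\to h_0t^\alpha$. Throughout the neighbourhood, $n^{2\alpha}w(x)\le Ct^\alpha$ and $n^2\psi(x)\ge c(t+|y|^2)$. Outside it, $R_n=O(n^{2C-N})$ on $K$. By (5.12) and dominated convergence,
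$$n^{d+1+2\alpha}\|R_n\|^p\to h_0\|\tilde F\|_{\mathbb H}^p .$$

By (5.8), $\partial_{x_d}=n^2\partial_t$, while $\partial_{x_j}=n(\partial_{y_j}-(\partial_jq)(y)\partial_t)$ for $j<d$. Hence
$$n^{-2k}|LR_n|\circ\Phi_n\to\ell\,|\partial_t^k\tilde F|\quad\text{on }\mathbb H.$$
Fatou's lemma and $\|LR_n\|\le M_n(L)\|R_n\|$ now give
$$\ell\,\|\partial_t^k\tilde F\|_{\mathbb H}\le\Lambda\|\tilde F\|_{\mathbb H}\le\Lambda\|F\|_{\mathbb H}.$$
The same holds for $p=\infty$, since (5.12) and local uniform convergence give $\|R_n\|_K\to\|\tilde F\|_{\mathbb H}$.

Finally let $\varepsilon\to0$. Then $\tilde F\to F$ locally uniformly on $\mathbb C^d$, and Fatou's lemma gives (5.11). ∎

### 5.4 The spectrum of the first limit

Fix a large integer $M$, depending only on $d,p,\alpha$, and then fix $N>7d+M$. By (5.10), there is $\varepsilon>0$ such that $F_1=F_0Q_{N,\varepsilon}$ belongs to $\mathcal E$.

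Put $G(y,s)=F_1(y,s^2)$. By (5.4), $G$ is entire of exponential type. By (5.5), it is $O((1+|y|+|s|)^{6d-N})$ on $\mathbb R^d$. The Paley–Wiener theorem gives
$$G(y,s)=\int u_1(\eta)\,e^{i(y\cdot\eta'+s\eta_d)}\,d\eta,$$
where $u_1\in C^M(\mathbb R^d)$ has compact support and is even in $\eta_d$.

**Claim.** *There is a point $\eta^*$ with $\eta^*_d>\sigma$ and $u_1(\eta^*)\ne0$.*

Suppose not. Then $e^{i\sigma s}G(0,s)/(s+iR)^{6d}$ is bounded and analytic in the upper half-plane. By (5.5), its modulus is at most $C_0$ on $\mathbb R$. The maximum principle gives
$$|G(0,iR)|\le C_0(2R)^{6d}e^{\sigma R}.$$
On the other hand, $Q_{N,\varepsilon}(0,-R^2)\ge1$, because $\sinh x\ge x$ for $x\geq 0$. So (5.7) gives $|G(0,iR)|\ge e^{\theta\omega R}$. This contradicts (5.6) and proves the claim.

### 5.5 Generating all test functions

Let $Z$ be a closed cube centred at $0$ whose interior contains $\operatorname{supp}u_1$. Let $\mathcal B$ be the Banach space of $C^M$ functions on $\mathbb R^d$ that are supported in $Z$ and even in $\eta_d$. For $u\in\mathcal B$ define
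$$\mathcal Fu(y,t)=\int u(\eta)\,e^{iy\cdot\eta'}\cos(\eta_d\sqrt t)\,d\eta,\qquad Ju(\eta)=-\frac12\int_{\eta_d}^\infty\tau\,u(\eta',\tau)\,d\tau .$$
Since $\tau u(\eta',\tau)$ is odd in $\tau$, $J$ is a bounded operator on $\mathcal B$. Differentiation and integration by parts give
$$\partial_{y_j}\mathcal Fu=\mathcal F(i\eta_ju),\qquad (4t\partial_t^2+2\partial_t)\mathcal Fu=-\mathcal F(\eta_d^2u),\qquad \partial_t\mathcal Fu=\mathcal F(Ju). \tag{5.13}$$
For real $y,s$ we have $|\mathcal Fu(y,s^2)|\le C\|u\|_{C^M}(1+|y|+|s|)^{-M}$. The integer $M$ is chosen large enough that this implies $\|\mathcal Fu\|_{\mathbb H}\le C\|u\|_{C^M}$.

Let $Y$ be the closure in $\mathcal B$ of $\{u\in\mathcal B:\mathcal Fu\in\mathcal E\}$. It contains $u_1$. With $F=\mathcal Fu$, both sides of (5.11) are continuous in $u$. So **(5.11) holds for $\mathcal Fu$ whenever $u\in Y$.**

By (5.13) and the invariance properties of $\mathcal E$, the space $Y$ is invariant under $J$ and under multiplication by polynomials even in $\eta_d$. Polynomials are dense in $C^M(Z)$. Hence $Y$ is invariant under multiplication by every $C^M$ function even in $\eta_d$. In particular, $Y$ contains every $v\in\mathcal B$ whose support lies in $\{u_1\ne0\}$, because $v=(v/u_1)u_1$.

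By the Claim, $Y$ therefore contains a nonzero smooth product $v_1(\eta')v_2(\eta_d)$, where $v_2\ge0$ is even and supported in $\{|\eta_d|>\sigma\}$. For $|\eta_d|\le\sigma$,
$$J(v_1v_2)(\eta)=-c\,v_1(\eta'),\qquad c=\frac12\int_\sigma^\infty\tau v_2(\tau)\,d\tau>0 .$$
Multiplying by $-b(\eta_d)/c$, we conclude that
$$v_1(\eta')\,b(\eta_d)\in Y\qquad\text{for every even } b\in C_c^\infty(-\sigma,\sigma).$$

The transform of this product is $g(y)f(t)$, where $g$ is a fixed nonzero Schwartz function and $f$ is an arbitrary element of $\mathcal S_\sigma$. Insert it into (5.11), cancel $\|g\|_{L^p}$, and take the supremum over $f$. This gives (5.1), and the limit formula in Theorem 1 is proved. ∎

## 6. Explicit constants

The extremal function of an interval $[a,b]$ is its Green function $g_{[a,b]}$, and
$$g_{[a,b]}(a-t)=\operatorname{arccosh}\Big(1+\frac{2t}{b-a}\Big)\sim2\sqrt{\frac t{b-a}}\qquad(t\downarrow0).$$

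**Proof of (1.2).** On $[-1,1]$ we have $\omega^2=2$. With $w=(1-x^2)^\alpha$, the limit formula reads
$$M_n(d^k/dx^k)\sim2^k\kappa_k(p,\alpha)\,n^{2k}.$$
For $p=2$ and $k=1$, compare this with (1.1) for $\lambda=\alpha+\frac12$. For $p=\infty$, compare it with V. A. Markov's sharp constant $T_n^{(k)}(1)\sim n^{2k}/(2k-1)!!$, where $T_n$ is the Chebyshev polynomial. ∎

**Proof of Corollary 2.** Fix $\xi\in\partial\Omega$, write $\nu=\nu(\xi)$, and call $(x-\xi)\cdot\nu$ the height of $x$. The heights of points of $K$ fill $[0,b]$, where $b=W(\nu)$. Polynomials in the height give
$$V(\xi-t\nu)\ge g_{[0,b]}(-t).$$

Conversely, fix $x^*\in K$ of height $b$, and fix $\varepsilon>0$. On the line through $\xi-t\nu$ and $x^*$, the point of height $\varepsilon t$ is within $O(t)$ of $\xi$. It therefore belongs to $K$ for small $t$. By convexity, $K$ contains all points of this line with heights in $[\varepsilon t,b]$. Restricting polynomials to the line gives
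$$V(\xi-t\nu)\le g_{[\varepsilon t,b]}(-t).$$

Letting $t\to0$ and then $\varepsilon\to0$ gives $\omega(\xi)^2=4/b$. Every unit vector occurs as an inner normal, and $j_{-1/2}=\pi/2$. The remaining statements follow from Theorem 1. ∎

**Proof of Corollary 3.** Here $V$ is the Green function of the complement of $K$. The equilibrium density is
$$\pi^{-1}|r(x)|\prod_i|x-a_i|^{-1/2}$$
for a polynomial $r$; see [11, 17]. On $\mathbb R\setminus K$, $|V'|$ is given by the same expression without the factor $\pi^{-1}$. Integration gives $\omega(a_i)=2\pi\gamma_i$, and Theorem 1 applies. ∎

**A nonconvex example.** Let $K=\{a\le|x|\le b\}$ with $0<a<b$. For real $x$,
$$V(x)=\tfrac12g_{[a^2,b^2]}(|x|^2).$$
Indeed, polynomials in $x\cdot x$ give one inequality, and restriction to a line through $0$ gives the other. Thus $\max\omega^2=2b/(b^2-a^2)$. For $p=2$ and $w\equiv1$, in every dimension,
$$M_n(\nabla)\sim\frac{b\,n^2}{\pi(b^2-a^2)}.$$

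## 7. Proof of Theorem 4

Let $I=\{n,n-2,\dots\}\cap[1,n]$. By [2] (see also [13]), $c_n(\lambda)$ is the operator norm of the upper triangular matrix $T=(T_{ij})_{i,j\in I}$ whose entries for $i\le j$ are positive and satisfy
$$T_{ij}^2=4(i-1+\lambda)(j+\lambda)\,\frac{\Gamma(i-1+2\lambda)\,\Gamma(j+1)}{\Gamma(i)\,\Gamma(j+2\lambda)}.$$
At $\lambda=0$ this is understood by continuity. The trace formula in the same papers gives
$$\sum_{i,j} T_{ij}^2\le\frac{(n+1)^2(n+2\lambda+1)^2}{4(2\lambda+1)}. \tag{7.1}$$

It suffices to prove the theorem along sequences with $n\to\infty$ and $\lambda=\lambda_n\to\lambda_*\in[-\frac12,\infty]$.

**Case 1: $-\frac12<\lambda_*<\infty$.** Identify $T/n^2$ with the integral operator on $L^2(0,1)$ whose kernel equals $|I|\,T_{ij}/n^2$ on the corresponding squares of side $1/|I|$. By Stirling's formula, these kernels converge almost everywhere to
$$x^{\lambda_*}y^{1-\lambda_*}\mathbf 1_{x<y}.$$
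This limit has squared $L^2$ norm $1/(4(2\lambda_*+1))$. By (7.1) and Fatou's lemma, the $L^2$ norms converge, so the kernels converge in $L^2$.

Thus $c_n(\lambda_n)/n^2$ has the same limit as $c_n(\lambda_*)/n^2$. Now use (1.1) and the continuity of $j_\mu$ in $\mu$.

**Case 2: $\lambda_*=-\frac12$.** For $\lambda\le0$ and $n\geq3$, Theorem 1.1 of [13] gives
$$\frac{(n+\lambda)^2(n+2\lambda)^2}{(2\lambda+1)(2\lambda+5)}\le c_n(\lambda)^2\le\frac{(n+\lambda+2)^4}{2(2\lambda+1)\sqrt{2\lambda+5}} .$$
Hence $c_n(\lambda_n)\sim n^2/(2\sqrt{2\lambda_n+1})$. The same bounds and (1.1) show that $j_{(2\lambda-3)/4}\sim\sqrt{2\lambda+1}$ as $\lambda\to-\frac12$. This proves the case.

**Case 3: $\lambda_*=\infty$.** Put $D_j=(j+\lambda)\sqrt{j(j+2\lambda)}$. Since $2j_{(2\lambda-3)/4}\sim\lambda$, we must show that $c_n(\lambda)\sim D_n/\lambda$.

As observed in [1], the inverse of $T$ is bidiagonal. With the convention $y_{n+2}=0$, we have $(T^{-1}y)_j=a_jy_j-b_jy_{j+2}$, where $a_j,b_j>0$ and
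$$a_j^2=\frac{j-1+2\lambda}{4j(j+\lambda)(j-1+\lambda)},\qquad b_j^2=\frac{j+1}{4(j+2\lambda)(j+\lambda)(j+1+\lambda)} .$$
Uniformly in $j$, we have $a_j=(1+O(1/\lambda))(j+2\lambda)/(2D_j)$. Both $b_j/a_j$ and, for $j\ge3$, $b_{j-2}/a_j$ equal $(j+O(1))/(j+2\lambda)$. Therefore
$$a_j-b_j=\frac{\lambda+O(1)}{D_j},\qquad a_j-b_{j-2}=\frac{\lambda+O(1)}{D_j},\qquad b_j=O\Big(\frac j{D_j}\Big).$$
For real $y$, the inequalities $2y_jy_{j+2}\le y_j^2+y_{j+2}^2$ and $D_j\le D_n$ give
$$\langle T^{-1}y,y\rangle\ge\frac{\lambda-O(1)}{D_n}\,|y|^2.$$
Hence $c_n(\lambda)\le(1+o(1))D_n/\lambda$.

For the reverse inequality, let $m=\lceil n/\sqrt\lambda\,\rceil=o(n)$. Put $y_{n+2-2i}=\sin\frac{\pi i}{m+1}$ for $1\le i\le m$, and let all other entries be $0$. Write
$$(T^{-1}y)_j=(a_j-b_j)y_j+b_j(y_j-y_{j+2}).$$
On the rows where this can be nonzero, $D_j\sim D_n$ uniformly. The vector of differences $y_j-y_{j+2}$ has norm $O(|y|/m)$. Since $n/m\le\sqrt\lambda$,
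$$|T^{-1}y|\le(1+o(1))\,\frac{\lambda+O(\sqrt\lambda)}{D_n}\,|y| .$$
Hence $c_n(\lambda)\ge(1-o(1))D_n/\lambda$. ∎

## References

The Paley–Wiener theorem and almost analytic extensions can be found in [9].

1. D. Aleksov, G. Nikolov, Markov $L_2$ inequality with the Gegenbauer weight, *J. Approx. Theory* 225 (2018), 224–241.
2. D. Aleksov, G. Nikolov, A. Shadrin, On the Markov inequality in the $L_2$-norm with the Gegenbauer weight, arXiv:1510.03265.
3. A. I. Aptekarev, A. Draux, V. A. Kalyagin, D. N. Tulyakov, Asymptotics of sharp constants of Markov–Bernstein inequalities in integral norm with Jacobi weight, *Proc. Amer. Math. Soc.* 143 (2015), 3847–3862.
4. V. V. Arestov, On integral inequalities for trigonometric polynomials and their derivatives, *Izv. Akad. Nauk SSSR Ser. Mat.* 45 (1981).
5. A. Böttcher, P. Dörfler, Weighted Markov-type inequalities, norms of Volterra operators, and zeros of Bessel functions, *Math. Nachr.* 283 (2010).
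6. L. E. Figueroa, B. Sandoval-León, Jacobi-weighted $L^2$ Markov inequality on the simplex, arXiv:2611.35982.
7. M. I. Ganzburg, Sharp constants of approximation theory, III and VI, arXiv:1902.10215 and arXiv:2103.09368.
8. D. V. Gorbachev, Sharp Bernstein–Nikolskii inequalities for polynomials and entire functions of exponential type, arXiv:2609.32072.
9. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
10. E. Hille, G. Szegő, J. D. Tamarkin, On some generalizations of a theorem of A. Markoff, *Duke Math. J.* 3 (1937).
11. S. Kalmykov, B. Nagy, V. Totik, Bernstein- and Markov-type inequalities, arXiv:2104.02348.
12. M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.
13. G. Nikolov, A. Shadrin, On the Markov inequality in the $L_2$-norm with the Gegenbauer weight, arXiv:1701.07682.
14. T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, *Math. Z.* 195 (1987), 197–204.
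15. Y. Sarantopoulos, Bounds on the derivatives of polynomials on Banach spaces, *Math. Proc. Cambridge Philos. Soc.* 110 (1991).
16. E. Schmidt, Über die nebst ihren Ableitungen orthogonalen Polynomensysteme und das zugehörige Extremum, *Math. Ann.* 119 (1944).
17. V. Totik, Polynomial inverse images and polynomial inequalities, *Acta Math.* 187 (2001), 139–160.
18. V. Totik, Sharp constants in weighted $L^2$-Markov inequalities, *Proc. Amer. Math. Soc.* 147 (2019), 153–166.
19. V. Totik, Y. Zhou, Sharp constants in asymptotic higher order Markov inequalities, *Acta Math. Hungar.* 152 (2017).
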